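\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Oo}{\mathcal O}

\begin{document}

\title[Asymptotically Hamiltonian systems with many degrees of freedom]
{Stability and bifurcations in asymptotically Hamiltonian systems with many degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.}
A convex integrable system with any number of degrees of freedom is perturbed by a Hamiltonian term of order $t^{-\alpha}$ and by a non-conservative force of order $t^{-\beta}$, where $0<\alpha\leq\beta\leq1$. Although resonances are dense and the Hamiltonian term may dominate, the long-term behaviour is governed by the average of the force alone. Each linearly stable zero of the averaged field with Diophantine frequencies gives an attracting torus or equilibrium. It attracts all solutions that start at time $t_0$ in a compact part of its basin, except for a set of measure $t_0^{-\alpha/2+o(1)}$. White noise of amplitude $t^{-p}$ with $\beta<2p<\alpha+\beta$ removes the exceptional set and the arithmetic condition. Bounded solutions then follow the averaged system almost surely from every initial point, whatever its attractors are. The exponent $\alpha/2$ and the threshold $2p=\alpha+\beta$ are sharp.
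\end{quote}
}

\section{Introduction}

The limit sets of an asymptotically autonomous system are invariant and chain recurrent for the limiting system~\cite{Markus,MST}. If the limiting system is Hamiltonian, this says very little. Whole regions of the phase space are then chain recurrent, and the decaying terms decide the fate of solutions. For one degree of freedom and perturbations expanded in powers of $t^{-1/q}$, the problem was studied by Sultanov~\cite{S22}. He reduced it to a scalar averaged equation whose coefficients govern the stability of the equilibrium and the birth of attracting cycles. Oscillating and random perturbations in the plane were treated in~\cite{S21,S23,S25}. Phase locking at a single resonance of two coupled oscillators was described in~\cite{S26}.

With several degrees of freedom the resonances are dense, and a solution captured by one of them may be carried far from the averaged trajectory. For systems with a small parameter $\epsilon$, the theorems of Anosov~\cite{Anosov} and Neishtadt~\cite{Neishtadt} show that, over times of order $1/\epsilon$, this happens only for a small set of initial data (see also~\cite{AKN}). The exceptional set disappears under noise of the diffusive size $\sqrt\epsilon$~\cite{FW,Kuksin}. Escape from one resonance zone under weaker noise was studied in~\cite{LNP}, where the amplitude $\epsilon$ turned out to be critical.

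These results do not apply to decaying perturbations, for two reasons. First, the time interval is infinite. Second, as already in~\cite{S22}, the Hamiltonian part of the perturbation may decay much more slowly than the dissipative part. It must then be controlled for a time much longer than the inverse of its size. Nekhoroshev's theory~\cite{Nekh,Lochak,Poschel} gives such control when there is no dissipation. With dissipation, normal forms near a given frequency vector were constructed in~\cite{CL1,CL2}, but here the solution has to travel across the whole web of resonances.

In this paper both difficulties are overcome for convex integrable limiting systems of any dimension. Theorem~\ref{Th1} treats the deterministic system. Theorem~\ref{Th2} shows that a force-like noise, far too weak to appear in the averaged equations, makes averaging valid on the whole half-line for every initial point. Theorem~\ref{Th3} shows that the exponents in both results cannot be improved. Equilibria and tori of lower dimension are included.

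The local normal forms and the confinement by convexity come from~\cite{Nekh,Lochak,Poschel}, and the volume argument from~\cite{Anosov,Neishtadt}. Small divisors are regularized as in velocity averaging lemmas~\cite{GLPS}. Entropy and Fisher information were used for averaging with diffusive noise in~\cite{DLPS}. Two steps seem to be new. We glue the local integrals of Nekhoroshev's theory into a global approximate integral with an almost bounded gradient. We also use entropy production to prove that the law of a solution cannot concentrate in the resonance zones.

Section~\ref{sec1} describes the class of systems, and section~\ref{sec2} constructs the new slow variables. The error of averaging is estimated in section~\ref{sec3} without noise and in section~\ref{sec4} with noise. The main theorems are proved in section~\ref{sec5}. Their sharpness and some examples are the subject of section~\ref{sec6}.

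\section{Problem statement}
\label{sec1}

Let $\M$ be an open subset of $\R^n\times\R^n$ or of $\T^n\times\R^n$, with points $z=(x,y)$. We study the system
\begin{gather}\label{Sys}
dx=\partial_yH(z,t)\,dt,\qquad dy=\big(-\partial_xH(z,t)+F(z,t)\big)\,dt+\sigma t^{-p}\,dW,\qquad t\geq1.
\end{gather}
Here $H$ and $F$ are smooth, $W$ is a Wiener process in $\R^n$, and $\sigma\geq0$, $p>0$ are constants. For $n=1$ and $\sigma=0$ this is the system of~\cite{S22}. As $t\to\infty$,
\begin{gather}\label{HF}
H\sim H_0(z)+\sum_{j\geq a}t^{-\frac jq}H_j(z),\qquad F\sim\sum_{j\geq b}t^{-\frac jq}F_j(z),\qquad 1\leq a\leq b\leq q.
\end{gather}
The expansions are uniform on compact sets and may be differentiated any number of times in $z$ and once in $t$. Put $\alpha=a/q$ and $\beta=b/q$. The condition $a\leq b$ is no restriction, since $H_a$ may vanish.

Write $\{f,g\}=\partial_xf\cdot\partial_yg-\partial_yf\cdot\partial_xg$. The limiting system is subject to the following assumptions.
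\begin{itemize}
\item[(A1)] $H_0=h(I(z))$, where $I$ is a smooth proper map from $\M$ to an open set $\D\subset\R^n$, of rank $n$ almost everywhere. The components of $I$ commute and have $2\pi$-periodic flows. The level sets of $I$ are the orbits of the resulting torus action $\mathcal T^\varphi$, $\varphi\in\T^n$.
\item[(A2)] The function $h$ is smooth, and its Hessian $h''$ is definite in $\D$.
\item[(A3)] If $\sigma\neq0$, then $\det\partial_y^2H_0\neq0$.
\end{itemize}
The orbits may degenerate, so elliptic equilibria are allowed. Condition (A3) holds for every Hamiltonian of the form $|y|^2/2+U(x)$. The frequency vector is $\omega=h'$.

Let $\langle\cdot\rangle$ denote the mean over the torus action. We suppose that
$\langle F_b\cdot\partial_yI\rangle=\Lambda(I)$
with a smooth field $\Lambda$ on $\D$, as is the case for regular tori and for products of oscillators. The \emph{averaged system} is
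\begin{gather}\label{Av}
\frac{d\bar I}{dt}=t^{-\beta}\Lambda(\bar I).
\end{gather}
It is autonomous in the slow time $s(t)=\int_1^tu^{-\beta}du$, and its flow is denoted by $\Phi^s$. The set $I(\M)$ is invariant, because $\Lambda$ is the projection of the torus average of the field $(0,F_b)$. An \emph{attractor} is a compact invariant subset of $I(\M)$ that is asymptotically stable for the flow on $I(\M)$. We ask when the attractors of \eqref{Av}, and hence their bifurcations, describe system \eqref{Sys} as $t\to\infty$.

The answer is not automatic. Take $n$ coupled rotators,
\begin{gather}\label{Rot}
H=\frac{|y|^2}2+t^{-\alpha}V(x),\qquad F=t^{-\beta}(\Omega-y),\qquad x\in\T^n.
\end{gather}
Here $I=y$, and all solutions of \eqref{Av} tend to $\Omega$. Now let $\sigma=0$, $\alpha=\beta$ and
\begin{gather}\label{Rot2}
V=-\tfrac12\cos(x_1-x_2),\qquad 0<\Omega_1-\Omega_2<1.
\end{gather}
Then \eqref{Sys} has solutions with $x_1-x_2\equiv\arcsin(\Omega_1-\Omega_2)$ and $y_1\equiv y_2$. They stay in the resonance forever and do not approach $\Omega$.

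\section{Change of variables}
\label{sec2}

In sections~\ref{sec2}--\ref{sec4}, $\tau$ is a large parameter and $t\in[\tau,2\tau]$. We fix $0<\vartheta<\alpha/2$ and a small $\kappa>0$, and put
\begin{gather*}
\ell=\tau^{-\vartheta},\qquad K=\tau^\kappa,\qquad r_0=\ell K^{-n(n+2)}.
\end{gather*}
All statements hold for sufficiently large $\tau$. Constants do not depend on $\tau$ and are uniform on compact sets.

For $k\in\mathbb Z^n$, let $\hat f_k(z)$ be the $k$-th Fourier coefficient of $\varphi\mapsto f(\mathcal T^\varphi z)$. For smooth $f$, these functions and their derivatives decay faster than any power of $|k|$. Moreover,
\begin{gather}\label{Harm}
\{\hat f_k,I_j\}=ik_j\hat f_k,\qquad \{\hat f_k,H_0\}=iw_k\hat f_k,\qquad w_k(z):=k\cdot\omega(I(z)).
\end{gather}

We first move a given point to a nearby point whose small divisors have a gap.

\begin{Lem}\label{LemGeo}
For every $J$ in a compact subset of $\D$ there are $r\in[r_0,\ell]$ and $I_\ast\in\D$ with $|I_\ast-J|\leq r/K$ such that each $k\in\mathbb Z^n$ with $|k|\leq K$ satisfies either $k\cdot\omega(I_\ast)=0$ or $|k\cdot\omega(I_\ast)|\geq Kr$.
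\end{Lem}
\begin{proof}
Put $r_j=r_0K^{(n+2)j}$ and $\omega^0=\omega(J)$. Suppose that we have $j$ linearly independent integer vectors $k^i$ with $|k^i|\leq K$ and $|k^i\cdot\omega^0|\leq2Kr_{j-1}$. We start with $j=0$. Let $\omega^j$ be the orthogonal projection of $\omega^0$ onto their common annihilator. Their Gram determinant is at least $1$, so for $j\geq 1$
\begin{gather*}
|\omega^j-\omega^0|\leq CK^{j-1}\cdot Kr_{j-1}\leq Cr_jK^{-2}.
\end{gather*}
If some $k$ with $|k|\leq K$ has $0<|k\cdot\omega^j|<Kr_j$, then it is independent of the $k^i$, and $|k\cdot\omega^0|\leq2Kr_j$. We add it to the list. The process stops at some $j\leq n$. Since $\omega$ is a local diffeomorphism, we can take $r=r_j$ and a point $I_\ast$ with $\omega(I_\ast)=\omega^j$.
\end{proof}

Fix such $I_\ast$ and $r$. Put $\omega_\ast=\omega(I_\ast)$ and $u=(I(z)-I_\ast)/r$. Then
\begin{gather*}
H_0=c_\ast+L+r^2P(u),\qquad L=\omega_\ast\cdot I,\qquad P(u)=\int_0^1(1-s)\,h''(I_\ast+sru)[u,u]\,ds,
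\end{gather*}
where $c_\ast$ is a constant. By (A2), $|P(u)|\geq c|u|^2$.

A \emph{symbol} is a function $A(u,z,t)$ of independent variables such that $A$ and $\tau\partial_tA$ have bounded derivatives of every order in $(u,z)$, uniformly in $\tau$ and $I_\ast$. Here $u$ ranges over a fixed ball and $z$ over the preimage of a fixed ball about $I_\ast$. Both balls may shrink slightly at each of finitely many steps below. Let $\Sy$ be the class of functions obtained from symbols by substituting $u=u(z)$. Since the $I_j$ commute, $\{\Sy,\Sy\}\subset r^{-1}\Sy$.

\begin{Lem}\label{LemNF}
Let $j_0\geq1$, $r^2\geq K^{j_0}\tau^{-\alpha}$ and $R>0$. In the domain $|u|\leq R$ there is a function $Q\in P(u)+K^{-1}\Sy$ with $|\{Q,H\}|\leq\tau^{-3}$. If $k\cdot\omega_\ast\neq0$ for all $0<|k|\leq K$, there is also a vector function $\tilde I\in I+rK^{-j_0}\Sy$ with $|\{\tilde I,H\}|\leq\tau^{-3}$.
\end{Lem}
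\begin{proof}
Time is a parameter here. Let $\chi=r\lambda A(u(z),z,t)$, where $A$ is a symbol and $\lambda\leq1/K$. The Hamiltonian field of $\chi$ lifts to the following field in the space of $(u,z)$:
\begin{gather*}
u_j'=\lambda\{I_j,A\},\qquad z'=\lambda\sum_j\partial_{u_j}A\,\{z,I_j\}+r\lambda\{z,A\},
\end{gather*}
where the brackets are taken at fixed $u$. This field is tangent to the graph $u=u(z)$, and its components are symbols multiplied by $\lambda$. Hence the flow $\Xi^s$ of $\chi$ satisfies
\begin{gather}\label{Comp}
f\circ\Xi^s-f\in\lambda\Sy\qquad\text{for }f\in\Sy,\ |s|\leq1.
\end{gather}

Suppose that a symplectic map $\Theta_j$ gives
\begin{gather*}
H\circ\Theta_j=c_\ast+L+r^2\big(N_j+K^{-j}f\big),\qquad N_j,f\in\Sy,
\end{gather*}
where $N_j$ contains only harmonics with $|k|\leq K$ and $k\cdot\omega_\ast=0$. For $j=j_0$ this holds with the identity map and $N_j=P$.

Write $f=f'+f''+f'''$. Here $f'$ and $f''$ collect the harmonics with $|k|\leq K$ for which $k\cdot\omega_\ast$ is zero and nonzero, respectively. Then $f',f''\in\Sy$ and $f'''\in K^{-1}\Sy$. By the gap in Lemma~\ref{LemGeo},
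\begin{gather*}
\chi=r^2K^{-j}\sum_{|k|\leq K,\ k\cdot\omega_\ast\neq0}\frac{\hat f_k}{ik\cdot\omega_\ast}\in rK^{-j-1}\Sy,\qquad \{L,\chi\}=-r^2K^{-j}f''.
\end{gather*}
We have $L\circ\Xi^1=L+\int_0^1\{L,\chi\}\circ\Xi^s\,ds$. Together with \eqref{Comp}, this shows that $\Theta_{j+1}=\Theta_j\circ\Xi^1$ gives the same form with $N_{j+1}=N_j+K^{-j}f'$.

We stop when $K^{-j}\leq\tau^{-4}$, which takes a bounded number of steps. Since $\{N_j,L\}=0$, we have $\{N_j,H\circ\Theta_j\}=\Oo(\tau^{-4})$. So $Q=N_j\circ\Theta_j^{-1}$ has the required properties. In the non-resonant case $N_j$ commutes with $I$, and we take $\tilde I=I\circ\Theta_j^{-1}$.
\end{proof}

Now we glue these integrals. For an integer $m\geq1$ define the resonant set
\begin{gather*}
\Z=\{z:\ |w_k(z)|\leq K^{m+2}\ell\ \text{ for some }0<|k|\leq K\}.
\end{gather*}
Let $\psi\in C_0^\infty(\D)$; we also write $\psi$ for $\psi(I(z))$. Fix an open neighbourhood $\D_1$ of its support with compact closure in $\D$, and put $O=I^{-1}(\D_1)$.

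\begin{Lem}\label{LemPsi}
There is $c_0=c_0(n)$ with the following property. For every $m$ and all sufficiently small $\kappa$ there is a function $\Psi(z,t)$ with compact support in $O$ such that
\begin{gather*}
|\Psi-\psi|\leq C\ell,\qquad |\partial_z\Psi|\leq K^{c_0},\qquad |\partial_z^2\Psi|\leq\frac{K^{c_0}}{\ell},\qquad |\partial_t\Psi|\leq\frac{K^{c_0}\ell}\tau,\qquad |\{\Psi,H\}|\leq\tau^{-2},
\end{gather*}
and $|\partial_z(\Psi-\psi)|\leq K^{-m}$ outside $\Z$.
\end{Lem}
\begin{proof}
Take the points $J_\nu$ of a cubic lattice of mesh $r_0/(nK)$ that lie within distance $r_0$ of $\D_1$. Lemma~\ref{LemGeo} gives centres $I_\nu$ and radii $r_\nu$. Apply Lemma~\ref{LemNF} to each of them with $j_0=m+c_0$, where $c_0$ is chosen below. This is possible for small $\kappa$ because $2\vartheta<\alpha$. We take $R$ so large that $|P(u)|\geq2$ for $R-1\leq|u|\leq R$.

Let $\phi\geq0$ be smooth, equal to $1$ near $0$ and supported in $[-1,1]$. Then $\phi_\nu=\phi(Q_\nu)$ extends smoothly by zero. It vanishes for $|I-I_\nu|\geq R\ell$ and equals $1$ for $|I-J_\nu|\leq r_0/K$. Thus $\sum\phi_\nu\geq1$ on $O$, and at most $C(K\ell/r_0)^n$ terms are nonzero near any point.

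Put $\psi_\nu=\psi(\tilde I_\nu)$ if the centre is non-resonant in the sense of Lemma~\ref{LemNF}, and $\psi_\nu=\psi(I_\nu)$ otherwise. Define
\begin{gather*}
\Psi=\sum_\nu\psi_\nu\phi_\nu\Big/\sum_\nu\phi_\nu\qquad\text{on }O.
\end{gather*}
This function vanishes when $I$ is farther than $C\ell$ from the support of $\psi$, and we extend it by zero. On the support of $\phi_\nu$ we have $|\psi_\nu-\psi|\leq C\ell$, which gives the first estimate.

To bound the derivatives at a point $z_0$, subtract the constant $\psi(I(z_0))$ from $\Psi$ and from every $\psi_\nu$. A derivative in $z$ of a function of class $\Sy$ costs at most $C/r_0$, and a derivative in $t$ costs $C/\tau$. Both $\ell/r_0$ and the number of terms are bounded by powers of $K$ that depend only on $n$. This gives the next three estimates with a suitable $c_0$. The fifth follows from $\{\phi_\nu,H\}=\Oo(\tau^{-3})$ and $\{\psi_\nu,H\}=\Oo(\tau^{-3})$.

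Finally, let $z\notin\Z$. All centres that contribute near $z$ are then non-resonant, so $\psi_\nu-\psi\in r_\nu K^{-j_0}\Sy$. The same count gives $|\partial_z(\Psi-\psi)|\leq K^{c_0-j_0}=K^{-m}$.
\end{proof}

The function $\Psi$ is the new slow variable. Let
$\mathcal L=\partial_t+\{\cdot,H\}+F\cdot\partial_y+\frac12\sigma^2t^{-2p}\Delta_y$
be the generator of \eqref{Sys}. Lemma~\ref{LemPsi} gives
\begin{gather}\label{Gen}
\mathcal L\Psi=t^{-\beta}\Big[\psi'\cdot\Lambda+f+F_b\cdot\partial_y(\Psi-\psi)+\Oo\Big(K^{c_0}\big(\tau^{-\frac1q}+\ell+\sigma^2\tau^{\beta-2p}\ell^{-1}\big)\Big)\Big],
\end{gather}
where $f=F_b\cdot\partial_y\psi-\psi'\cdot\Lambda$ has zero mean. The Hamiltonian perturbation no longer appears.

Below, $\K$ is the preimage under $I$ of a compact subset of $\D$. The function $\psi$ coincides near that subset with one of the coordinates $I_j$. An interval $[\tau,\tau+\tau^\beta]$ is called a \emph{block}; its length in slow time lies between $1/2$ and $1$. The error of averaging on a block is
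\begin{gather*}
\mathcal E(\tau,t)=I(z(t))-I(z(\tau))-\int_\tau^tu^{-\beta}\Lambda(I(z(u)))\,du.
\end{gather*}
It is considered only as long as the solution has stayed in $\K$ since time $\tau$.

\section{Passage through resonances}
\label{sec3}

Let $\sigma=0$. We use the functions
\begin{gather*}
g_0(s)=\frac1{1+s^2},\qquad g_1(s)=\frac s{1+s^2},\qquad sg_1(s)=1-g_0(s).
\end{gather*}

\begin{Lem}\label{LemDet}
For every $m$ and all sufficiently small $\kappa$, every solution satisfies
\begin{gather*}
|\mathcal E(\tau,t)|\leq CK^{-m}+CK^{c_0}\int_\tau^tu^{-\beta}\mathbf 1_{\Z}(z(u))\,du
\end{gather*}
on the block. The measure of $\Z\cap\K$ is at most $CK^{n+m+2}\ell$.
\end{Lem}
\begin{proof}
With $f$ from \eqref{Gen}, put
\begin{gather*}
v=\frac{t^{-\beta}}{i\ell}\sum_{0<|k|\leq K}\hat f_k\,g_1(w_k/\ell).
\end{gather*}
Then $|v|\leq C\tau^{-\beta}/\ell\leq C\ell$ and $|\partial_zv|\leq C\tau^{-\beta}\ell^{-2}$. By \eqref{Harm},
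\begin{gather*}
\frac{dv}{dt}=t^{-\beta}\Big[\sum_{0<|k|\leq K}\hat f_k\big(1-g_0(w_k/\ell)\big)+\Oo(\tau^{-\alpha}\ell^{-2})\Big].
\end{gather*}
The sum is bounded everywhere and equals $f+\Oo(K^{-m})$ outside $\Z$. For small $\kappa$, the remainders here and in \eqref{Gen} are $\Oo(K^{-m})$, and so is $\ell$. Hence
\begin{gather*}
\frac d{dt}(\Psi-v)=t^{-\beta}\big[\psi'\cdot\Lambda+\Oo(K^{-m})+\Oo(K^{c_0})\mathbf 1_{\Z}\big],\qquad \Psi-v-\psi=\Oo(K^{-m}).
\end{gather*}
Integration gives the first claim.

By (A1) and the coarea formula, the image of Lebesgue measure under $I$ has density at most $(2\pi)^n$. The map $\omega$ is a local diffeomorphism. So each of the $\Oo(K^n)$ vectors $k$ contributes at most $CK^{m+2}\ell$ to the measure of $\Z\cap\K$.
\end{proof}

\section{Influence of noise}
\label{sec4}

Let $\sigma>0$ and $\beta<2p<\alpha+\beta$. Put $\gamma=p-\beta/2\in(0,\alpha/2)$. During one block the noise spreads the actions over a distance $\tau^{-\gamma}$, which exceeds the width $\tau^{-\alpha/2}$ of a resonance zone. We choose $\ell$ between these two scales. Fix $\delta>0$ and put
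\begin{gather}\label{Par}
4\delta<\gamma,\qquad 2\gamma+4\delta<\alpha,\qquad \vartheta=\gamma+2\delta,\qquad \eta=\min\Big\{\frac\delta4,\frac1{2q}\Big\}.
\end{gather}
We take $m=1$ and $\kappa$ so small that $K^{c_0}\leq\tau^\eta$. The remainder in the brackets of \eqref{Gen} then tends to zero.

Multiply $H$ and $F$ by a function from $C_0^\infty(\M)$ that equals $1$ near $\overline O$, and regard the result as a system on a large flat torus of dimension $2n$. Solutions do not change before they leave $\K$, and \eqref{Gen} holds everywhere. The drift $X$ of the new system satisfies $|\operatorname{div}X|\leq C\tau^{-\beta}$, because its Hamiltonian part is divergence free.

\begin{Lem}\label{LemSm}
There is $c_1$ such that, for all $t_1\in[\tau,2\tau]$ and $z(t_1)=z_0\in\K$, the law of $z(t_1+1/\tau)$ lies within $1/\tau$ in total variation of a law with a smooth positive density bounded by $\tau^{c_1}$.
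\end{Lem}
\begin{proof}
Put $s=1/\tau$. For $0\leq u\leq s$ define
\begin{gather*}
e_1(u)=s^{-1/2}u,\qquad e_2(u)=\sqrt3\,s^{-1/2}(u-u^2/s).
\end{gather*}
Their derivatives are orthonormal in $L^2(0,s)$. Therefore $W(t_1+u)-W(t_1)=W'(u)+e_1(u)\xi_1+e_2(u)\xi_2$, where $\xi=(\xi_1,\xi_2)$ is a standard Gaussian vector in $\R^{2n}$ independent of $W'$. Outside an event of probability $\Oo(\exp(-c\sqrt\tau))$ we have $\sup|W'|\leq1$ and $|\xi|\leq\tau^{1/4}$.

Fix such a path $W'$. The noise is additive, so the solution depends smoothly on $\xi$. For $|\xi|\leq\tau^{1/4}$ it stays within $o(1)$ of $z_0$. Put $G=\partial_y^2H_0(z_0)$. The variational equations give
\begin{align*}
\partial_{\xi_j}y(t_1+u)&=\sigma t_1^{-p}\big(e_j(u)\,\mathrm{Id}+o(s^{1/2})\big),\\
\partial_{\xi_j}x(t_1+s)&=\sigma t_1^{-p}\Big(G\int_0^se_j\,du+o(s^{3/2})\Big).
\end{align*}
Thus the Jacobi matrix of the map $\xi\mapsto(y,x/s)$ at time $t_1+s$ is
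\begin{gather*}
\sigma t_1^{-p}s^{1/2}\left[\begin{pmatrix}\mathrm{Id}&0\\ G/2&\sqrt3\,G/6\end{pmatrix}+o(1)\right],
\end{gather*}
uniformly on the ball $|\xi|\leq\tau^{1/4}$. By (A3) the constant matrix has a bounded inverse. Hence the map is injective on the ball, and its Jacobian is at least $\tau^{-C}$. So the part of the law that comes from our event has density at most $\tau^C$. It remains to mollify this density, add a small constant and normalize.
\end{proof}

We call a function $\rho(z,t)$ \emph{admissible} if it is the density of a solution on an interval
\begin{gather*}
[t_1,t_1+T]\subset[\tau,2\tau],\qquad \tau^{\beta-\delta}/3\leq T\leq\tau^{\beta-\delta},
\end{gather*}
and its initial value is smooth, positive and bounded by $\tau^{c_1}$. Such a density stays smooth and positive, being the average of the images of the initial density under a smooth stochastic flow. Its time average is denoted by $\bar\rho$.

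\begin{Lem}\label{LemFi}
Every admissible density satisfies
\begin{gather*}
\frac1T\int_{t_1}^{t_1+T}\!\!\int|\partial_y\rho|\,dz\,dt\leq\tau^{\gamma+\delta}=\tau^{-\delta}\ell^{-1}.
\end{gather*}
\end{Lem}
\begin{proof}
The Fokker--Planck equation $\partial_t\rho+\operatorname{div}(X\rho)=\frac12\sigma^2t^{-2p}\Delta_y\rho$ gives
\begin{gather*}
\frac d{dt}\int\rho\log\rho\,dz=-\int\rho\operatorname{div}X\,dz-\frac{\sigma^2t^{-2p}}2\int\frac{|\partial_y\rho|^2}\rho\,dz.
\end{gather*}
The integral of $\rho\log\rho$ is at most $c_1\log\tau$ initially, and it is bounded below because the torus has finite volume. The first term on the right contributes $\Oo(T\tau^{-\beta})=\Oo(1)$. Hence the time average of $\int|\partial_y\rho|^2/\rho\,dz$ is at most
$C\tau^{2p}T^{-1}\log\tau\leq\tau^{2\gamma+2\delta}$.
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{Lem}\label{LemEq}
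If $f\in C_0^\infty(O)$ and $\langle f\rangle=0$, then $\int f\bar\rho\,dz\to0$ as $\tau\to\infty$, uniformly over admissible densities.
\end{Lem}
\begin{proof}
The Fourier series of $f$ converges uniformly. It therefore suffices to treat one harmonic $\hat f_k$ with $k\neq0$, along an arbitrary sequence of admissible densities with $\tau\to\infty$. Write $w=w_k$.

For $v\in C_0^\infty(O)$, integration of $\frac d{dt}\int v\rho\,dz=\int\rho\,\mathcal Lv\,dz$ gives
\begin{gather*}
\Big|\int\{v,H_0\}\bar\rho\,dz\Big|\leq C\big(T^{-1}\|v\|_{C^0}+\tau^{-\alpha}\|v\|_{C^1}+\tau^{-2p}\|v\|_{C^2}\big).
\end{gather*}
Take $v=\ell^{-1}A\,g_j(w/\ell)$ with a fixed $A\in C_0^\infty(O)$. The three terms on the right have orders $\tau^{\gamma+3\delta-\beta}$, $\tau^{2\gamma+4\delta-\alpha}$ and $\tau^{\gamma+6\delta-\beta}$. They tend to zero by \eqref{Par}. Since $\{w,H_0\}=0$, we obtain
\begin{gather}\label{Inv}
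\frac1\ell\int\{A,H_0\}\,g_j(w/\ell)\,\bar\rho\,dz\to0,\qquad j=0,1.
\end{gather}

Pass to a subsequence along which the measures $g_0(w/\ell)\bar\rho\,dz$ converge vaguely on $O$ to a measure $\mu$. By \eqref{Harm} and \eqref{Inv} with $j=1$ and $A=\hat f_k$,
\begin{gather*}
\int\hat f_k\bar\rho\,dz\to\int\hat f_k\,d\mu.
\end{gather*}
We show that $\hat f_k$ vanishes on the support of $\mu$.

Clearly $w=0$ on this support. By \eqref{Inv} with $j=0$, the measure $\mu$ is invariant under the limiting flow. Next, integration by parts and Lemma~\ref{LemFi} give
\begin{gather*}
\int A\,|\partial_yw|^2g_0(w/\ell)\,\bar\rho\,dz=\ell\int A\,\partial_yw\cdot\partial_y\big(\arctan(w/\ell)\big)\,\bar\rho\,dz=\Oo(\ell+\tau^{-\delta}).
\end{gather*}
So $\partial_yw=0$ on the support, and hence along whole trajectories of the limiting system. Differentiating the identity $\{w,H_0\}=0$ in $y$, we find that along such a trajectory
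\begin{gather*}
0=\frac d{dt}\,\partial_yw=-\partial_y^2H_0\,\partial_xw.
\end{gather*}
By (A3), $dw=0$ on the support of $\mu$.

Let $z$ be a point of the support, and put $\zeta=h''(I(z))k$. Then $d(\zeta\cdot I)=dw=0$ at $z$. Therefore $i(k\cdot\zeta)\hat f_k=\{\hat f_k,\zeta\cdot I\}=0$ at $z$. By (A2), $k\cdot\zeta\neq0$, so $\hat f_k(z)=0$.
\end{proof}

\begin{Lem}\label{LemSt}
For every $\varepsilon>0$ and all large $\tau$, uniformly in $z(\tau)\in\K$,
\begin{gather*}
\mathbb P\Big(\sup_{t\leq\tau+\tau^\beta}|\mathcal E(\tau,t)|>\varepsilon\Big)\leq\exp(-\tau^{\delta/4}).
\end{gather*}
\end{Lem}
\begin{proof}
Apply It\^o's formula to $\Psi$ and use \eqref{Gen}. Up to a term that tends to zero uniformly, the component of $\mathcal E$ that corresponds to $\psi$ equals
\begin{gather*}
\int_\tau^t\sigma u^{-p}\,\partial_y\Psi\cdot dW+\int_\tau^tu^{-\beta}\mathcal R\,du,\qquad \mathcal R=f+F_b\cdot\partial_y(\Psi-\psi),\qquad |\mathcal R|\leq C\tau^\eta.
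\end{gather*}
The quadratic variation of the martingale is at most $C\tau^{2\eta-2\gamma}\leq\tau^{-\delta}$. The exponential martingale inequality shows that it exceeds $\varepsilon/(4n)$ with probability at most $2\exp(-c\tau^\delta)$.

Divide the block into $\lceil\tau^\delta\rceil$ equal intervals $[u_i,u_{i+1}]$. Put
\begin{gather*}
Y_i=\mathbf 1_{\K}(z(u_i))\int_{u_i}^{u_{i+1}}u^{-\beta}\mathcal R\,du,\qquad |Y_i|\leq C\tau^{\eta-\delta}.
\end{gather*}
We claim that the conditional expectation of $Y_i$, given the past up to time $u_i$, is $o(\tau^{-\delta})$ uniformly. We may replace $u^{-\beta}$ by $u_i^{-\beta}$ and discard the initial interval of length $1/\tau$. By Lemma~\ref{LemSm} and the Markov property, we may then replace the law of the solution by an admissible density $\rho$. The total error of these steps is $\Oo(\tau^{\eta-2\delta}+\tau^{\eta-\delta-1})=o(\tau^{-\delta})$.

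The contribution of $f$ is $o(\tau^{-\delta})$ by Lemma~\ref{LemEq}. For the other term,
\begin{gather*}
\Big|\int\rho\,F_b\cdot\partial_y(\Psi-\psi)\,dz\Big|=\Big|\int(\Psi-\psi)\operatorname{div}_y(\rho F_b)\,dz\Big|\leq C\ell\Big(1+\int|\partial_y\rho|\,dz\Big).
\end{gather*}
Its time average tends to zero by Lemma~\ref{LemFi}. This proves the claim.

By the maximal form of Azuma's inequality, the partial sums of the $Y_i$ exceed $\varepsilon/(4n)$ with probability at most $2\exp(-c\tau^{\delta-2\eta})$. Here $\delta-2\eta\geq\delta/2$. An incomplete interval contributes $\Oo(\tau^{\eta-\delta})=o(1)$. Summing over the $n$ components, we obtain the lemma.
\end{proof}

\section{Bifurcations of attracting states}
\label{sec5}

Assumptions \eqref{HF} and (A1)--(A3) remain in force. Given the initial time $t_0$, we cover the half-line by blocks with endpoints $t_{j+1}=t_j+t_j^\beta$. The solution of \eqref{Av} with $\bar I(t_0)=I(z(t_0))$ is denoted by $\bar I(t)$.

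\begin{Th}\label{Th1}
Let $\sigma=0$. Let $I_\infty\in I(\M)$ be a zero of $\Lambda$ such that all eigenvalues of $\Lambda'(I_\infty)$ have negative real parts and
\begin{gather*}
|k\cdot\omega(I_\infty)|\geq c_2|k|^{-d},\qquad k\in\mathbb Z^n\setminus\{0\},
\end{gather*}
for some $c_2,d>0$. Let $B$ be a compact subset of its domain of attraction in \eqref{Av}, and let $\varepsilon>0$. Then there is $c>0$ such that, for all large $t_0$,
\begin{gather*}
|I(z(t))-\bar I(t)|\leq t^{-c}\quad\text{for all }t\geq t_0,\qquad\text{and hence}\qquad I(z(t))\to I_\infty,
\end{gather*}
for all $z(t_0)\in I^{-1}(B)$ outside a set of measure at most $t_0^{-\alpha/2+\varepsilon}$. No initial point with $|I(z(t_0))-I_\infty|\leq t_0^{-2c}$ is exceptional.
\end{Th}
\begin{proof}
We may assume that $d$ is an integer. Put $m=d+3$ and fix $\vartheta\in(0,\alpha/2)$ with $\vartheta>\alpha/2-\varepsilon$. Let $\K$ be the preimage of a compact neighbourhood of $I_\infty$ and of all averaged trajectories that start in $B$. Let $K_j$, $\ell_j$, $\Z_j$ correspond to $\tau=t_j$.

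In a suitable Euclidean norm, the averaged flow near $I_\infty$ contracts distances by a factor $\lambda<1$ over each block. We take $\kappa$ so small that Lemma~\ref{LemDet} applies, $2^{\kappa m}\leq\lambda^{-1/2}$ and $K^{m+2}\ell=o(K^{-d})$. In particular, $K_{j+1}^m\leq\lambda^{-1/2}K_j^m$.

Let $t\in[t_j,t_{j+1}]$, and suppose that so far
\begin{gather}\label{Good}
\int_{t_i}^{\min\{t,t_{i+1}\}}u^{-\beta}\mathbf 1_{\Z_i}(z(u))\,du\leq K_i^{-m-c_0},\qquad 0\leq i\leq j.
\end{gather}
By Lemma~\ref{LemDet} and Gronwall's inequality, the $i$-th block adds at most $CK_i^{-m}$ to the distance between $I(z)$ and $\bar I$. After a bounded number of blocks $\bar I$ is close to $I_\infty$. From then on, the accumulated error is multiplied by $\lambda$ in each block. Summing a geometric series, we obtain
\begin{gather}\label{Close}
|I(z(t))-\bar I(t)|\leq CK_j^{-m}.
\end{gather}
In particular, the solution does not reach the boundary of $\K$ while \eqref{Good} holds.

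Put $J=\lceil2m\log K_0/\log(1/\lambda)\rceil$. In the $j$-th block with $j\geq J$ we have
$|\bar I-I_\infty|\leq C\lambda^j\leq CK_j^{-m}$.
Together with \eqref{Close}, this gives
\begin{gather*}
|w_k(z(t))|\geq c_2K_j^{-d}-CK_j^{1-m}>K_j^{m+2}\ell_j,\qquad 0<|k|\leq K_j.
\end{gather*}
So the solution cannot enter $\Z_j$, and the corresponding integral in \eqref{Good} stays zero. Thus, if \eqref{Good} holds in the first $J$ blocks, then \eqref{Close} holds forever. This is the required estimate with $2c=\kappa m$. If $|I(z(t_0))-I_\infty|\leq K_0^{-m}=t_0^{-2c}$, then $|\bar I-I_\infty|\leq CK_j^{-m}$ in every block, and the same argument works from $j=0$.

It remains to measure the initial points for which \eqref{Good} fails in one of the first $J$ blocks. The divergence of the system is $\Oo(t^{-\beta})$ on $\K$. During these blocks the flow therefore contracts volume by a factor of at most $e^{CJ}$. By Fubini's theorem, Chebyshev's inequality and Lemma~\ref{LemDet}, the measure in question is at most
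\begin{gather*}
Ce^{CJ}\sum_{i<J}K_i^{m+c_0}K_i^{n+m+2}\ell_i\leq K_0^{C_\ast}t_0^{-\vartheta}.
\end{gather*}
Here we used $K_i\leq2^JK_0$ and $J=\Oo(\log K_0)$, so $C_\ast$ does not depend on $\kappa$. For small $\kappa$ the right-hand side is at most $t_0^{-\alpha/2+\varepsilon}$.
\end{proof}

\begin{Cor}\label{Cor1}
If, in addition, $I^{-1}(I_\infty)$ is a single point that is an equilibrium of \eqref{Sys} for all $t$, then this equilibrium is asymptotically stable in the sense of Lyapunov.
\end{Cor}
\begin{proof}
By continuous dependence on initial data, a solution that starts close enough to the equilibrium stays close to it until any prescribed late time. From that time on we apply the last assertion of Theorem~\ref{Th1}.
\end{proof}

With noise there is no exceptional set, no arithmetic condition and no restriction on the attractor.

\begin{Th}\label{Th2}
Let $\sigma>0$ and $\beta<2p<\alpha+\beta$.
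\begin{enumerate}
\item For any initial time and point, almost surely on the event that the solution stays in a compact subset of $\M$,
\begin{gather*}
\lim_{t\to\infty}\ \sup_{0\leq s(t')-s(t)\leq S}\big|I(z(t'))-\Phi^{s(t')-s(t)}\big(I(z(t))\big)\big|=0\qquad\text{for every }S>0.
\end{gather*}
The $\omega$-limit set of $I(z(t))$ is then connected, invariant and chain recurrent for the averaged flow.
\item Let $\mathcal A$ be an attractor of the averaged flow, and let $B$ be a compact subset of its domain of attraction. There is $c>0$ such that, for all large $t_0$ and every $z(t_0)\in I^{-1}(B)$,
\begin{gather*}
\mathbb P\big(\operatorname{dist}(I(z(t)),\mathcal A)\to0\big)\geq1-\exp(-t_0^c).
\end{gather*}
\item For any initial time and point, $I(z(t))$ tends to $\mathcal A$ almost surely on the event that it visits $B$ at arbitrarily large times.
\end{enumerate}
\end{Th}
\begin{proof}
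(1) Since $t_j\geq t_0+j$, the series $\sum\exp(-t_j^{\delta/4})$ converges. Fix $\K$. By Lemma~\ref{LemSt}, the Markov property and the Borel--Cantelli lemma, $\sup_t|\mathcal E(t_j,t)|\to0$ almost surely on the event that the solution stays in $\K$. Gronwall's inequality gives the stated limit. Countably many sets $\K$ exhaust $\M$.

The limit means that $I(z)$, as a function of slow time, is an asymptotic pseudotrajectory of $\Phi$. By the theorem of Bena\"im and Hirsch~\cite{BH} (see also~\cite[Theorem~5.7]{Benaim}), the limit set of a precompact asymptotic pseudotrajectory is connected and invariant, and the flow restricted to it is chain recurrent.

(2) Neighbourhoods are taken in $I(\M)$. Enlarging $B$, we may assume that it is a neighbourhood of $\mathcal A$. Let $\K$ be the preimage of a compact neighbourhood of the closure of $\bigcup_{s\geq0}\Phi^s(B)$, contained in the domain of attraction. Choose an integer $N$ such that the sets $\Phi^s(B)$ with $s\geq N/2$ lie in a fixed compact part of the interior of $B$.

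By Gronwall's inequality there is $\varepsilon>0$ with the following property. If $|\mathcal E|\leq\varepsilon$ on all blocks, then $I(z)$ returns to $B$ after every $N$ blocks and $z$ never leaves $\K$. By Lemma~\ref{LemSt}, this has probability at least $1-\sum_j\exp(-t_j^{\delta/4})\geq1-\exp(-t_0^{\delta/8})$. By (1), the limit set is then almost surely a compact invariant subset of the domain of attraction. Such a set is contained in $\mathcal A$.

(3) Apply (2) and the strong Markov property at the first visit to $B$ after time $t_\ast$, and let $t_\ast\to\infty$.
\end{proof}

\section{Applications}
\label{sec6}

We first show that neither the exponent $\alpha/2$ in Theorem~\ref{Th1} nor the bound $2p<\alpha+\beta$ in Theorem~\ref{Th2} can be improved, for any $0<\alpha\leq\beta\leq1$. In the next statement $\Omega$ may be Diophantine.

\begin{Th}\label{Th3}
Consider system \eqref{Sys} with \eqref{Rot}, \eqref{Rot2} and $n\geq2$. Let $\sigma=0$ or $2p>\alpha+\beta$. For all large $t_0$ there is a set of initial points in $\{|y|\leq1\}$, of measure at least $ct_0^{-\alpha/2}$, from which $y_1(t)-y_2(t)\to0$. If $\sigma=0$, this holds for all these solutions. Otherwise it holds with probability tending to one as $t_0\to\infty$, uniformly on the set. In particular, these solutions do not tend to $\Omega$.
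\end{Th}
\begin{proof}
Put
\begin{gather*}
\phi_\ast(t)=\arcsin\big((\Omega_1-\Omega_2)t^{\alpha-\beta}\big),\qquad \xi=x_1-x_2-\phi_\ast,\qquad v=t^{\alpha/2}(y_1-y_2),\\
\Pi(\xi,t)=\int_0^\xi\big(\sin(\phi_\ast+u)-\sin\phi_\ast\big)\,du.
\end{gather*}
Then, with a scalar Wiener process $W_\ast$,
\begin{gather*}
d\xi=(t^{-\frac\alpha2}v-\dot\phi_\ast)\,dt,\qquad
dv=-\Big[t^{-\frac\alpha2}\partial_\xi\Pi+\Big(t^{-\beta}-\frac\alpha{2t}\Big)v\Big]dt+\sqrt2\,\sigma t^{\frac\alpha2-p}\,dW_\ast.
\end{gather*}
The friction coefficient lies between $t^{-\beta}/2$ and $t^{-\beta}$. For some $\nu>0$, both $\dot\phi_\ast$ and $\sigma^2t^{\alpha-2p}$ are $\Oo(t^{-\beta-\nu})$. Indeed, $\dot\phi_\ast=0$ if $\alpha=\beta$, and otherwise $\alpha<1$ and $\dot\phi_\ast=\Oo(t^{\alpha-\beta-1})$. We may assume that $\nu\leq\beta/2$.

Consider the Lyapunov function
\begin{gather*}
U=\frac{v^2}2+\Pi+\frac14t^{\frac\alpha2-\beta}\xi v.
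\end{gather*}
Since $\cos\phi_\ast$ is bounded away from zero, $U$ and $v^2+\xi\partial_\xi\Pi$ are comparable to $\xi^2+v^2$ in a fixed small disc, for large $t$. In this disc
\begin{gather*}
\mathcal LU\leq-\frac14t^{-\beta}\big(v^2+\xi\partial_\xi\Pi\big)+Ct^{-\beta-\nu}\leq-ct^{-\beta}U+Ct^{-\beta-\nu}.
\end{gather*}
Choose $U_0>0$ so that $U>U_0$ on the boundary of the disc. Take the initial points in the disc with $U\leq U_0/2$. They fill an area of order $t_0^{-\alpha/2}$ in the plane of $(x_1-x_2,y_1-y_2)$, which gives the stated measure. As long as $U<U_0$, we have $|y_1-y_2|\leq Ct^{-\alpha/2}$.

If $\sigma=0$, the level $U_0$ is never reached, because $dU/dt<0$ on it. If $\sigma>0$, put $Y=\exp\big(t^{\nu/2}(U-U_0)\big)$. The quadratic variation of $U$ grows at the rate $\Oo(t^{-\beta-\nu})$. Hence, for $U\leq U_0$,
\begin{gather*}
\mathcal LY\leq t^{-\beta}Y\big(-ct^{\nu/2}U+C\big).
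\end{gather*}
For large $t$ this is negative when $U\geq U_0/2$, and at most $C\exp(-t^{\nu/2}U_0/2)$ otherwise. By optional stopping, the probability of reaching the level $U_0$ is at most
\begin{gather*}
\exp(-t_0^{\nu/2}U_0/2)+C\int_{t_0}^\infty\exp(-t^{\nu/2}U_0/2)\,dt,
\end{gather*}
which tends to zero.
\end{proof}

{\bf Example 1.} Consider the rotators \eqref{Rot} with an arbitrary smooth coupling $V$ and an arbitrary $\Omega$. Let $\sigma>0$ and $\beta<2p<\alpha+\beta$. Since $\mathcal LH\leq t^{-\beta}(C-H)$, solutions are global and $\mathbb E|y(t)|^2$ is bounded. By Fatou's lemma, $\liminf|y(t)|<\infty$ almost surely. Part (3) of Theorem~\ref{Th2} now gives $y(t)\to\Omega$ almost surely, for every initial time and point. Thus, for the coupling \eqref{Rot2}, synchronization has probability zero when $\beta<2p<\alpha+\beta$ and is a stable regime when $2p>\alpha+\beta$.

\medskip

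{\bf Example 2.} Consider $n$ coupled Duffing oscillators,
\begin{gather*}
H=\sum_{i=1}^n\Big(\frac{y_i^2+\Omega_i^2x_i^2}2+\frac{x_i^4}4\Big)+t^{-\alpha}V(x),\qquad
F=t^{-\beta}\Big(\sum_j\lambda_{ij}y_j-y_i\sum_j\mu_{ij}I_j\Big)_{i=1}^n,
\end{gather*}
where $\Omega_i>0$ and $I_j$ is the action of the $j$-th oscillator. Each frequency has a positive derivative with respect to its own action, also at zero. So (A1)--(A3) hold on $\M=\R^{2n}$. We have $\partial_{y_i}I_i=y_i/\omega_i$, $\langle y_i^2\rangle=\omega_iI_i$ and $\langle y_iy_j\rangle=0$ for $i\neq j$. Hence \eqref{Av} is the Lotka--Volterra system
\begin{gather*}
\frac{d\bar I_i}{ds}=\bar I_i\Big(\lambda_{ii}-\sum_j\mu_{ij}\bar I_j\Big),
\end{gather*}
whatever $V$ is.

Let $\sigma=0$. If all $\lambda_{ii}<0$, $V'(0)=0$ and $\Omega$ is Diophantine, then the origin is asymptotically stable by Corollary~\ref{Cor1}. When some $\lambda_{ii}$ become positive, stable zeros of the averaged field may branch off from the origin. By Theorem~\ref{Th1}, those with Diophantine frequencies give attracting tori. They are the counterparts of the limit cycles of~\cite{S22}. With noise in the range of Theorem~\ref{Th2}, every attractor of the Lotka--Volterra system is realized, including periodic and chaotic ones.

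The arithmetic condition in Corollary~\ref{Cor1} cannot be dropped. Let $n=2$, $\Omega_1=\Omega_2$, $V=0$, $\mu_{ij}=0$, $\lambda_{11}=\lambda_{22}=-1$ and $\lambda_{12}=\lambda_{21}=2$. For $\sigma=0$, the in-phase solutions satisfy $\ddot x+\Omega_1^2x+x^3=t^{-\beta}\dot x$, so the origin is unstable. For $\sigma>0$ and $\beta/2<p<\beta$, solutions starting anywhere in a bounded set tend to the origin with probability at least $1-\exp(-t_0^c)$. Here the decaying noise turns an unstable equilibrium into an attracting state.

\section{Conclusion}

For a convex integrable limiting system, the averaged non-conservative force determines the attracting states in any dimension, however slowly the Hamiltonian perturbation decays. Resonances affect a set of initial data of measure at most $t_0^{-\alpha/2+o(1)}$ in the setting of Theorem~\ref{Th1}, and they have no lasting effect under noise with $\beta<2p<\alpha+\beta$.

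Several cases are not covered. We have not treated the critical noise $2p=\alpha+\beta$, non-convex Hamiltonians, passage through separatrices of the limiting system, or higher averages when $\Lambda\equiv0$. Without noise, we have not decided whether most solutions follow a periodic or chaotic attractor of the averaged system forever. Such an attractor may cross the same resonance infinitely many times, and the volume argument of Theorem~\ref{Th1} does not control these crossings.

\end{document}
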